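\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\pre}{\mathsf{Pre}}
\newcommand{\post}{\mathsf{Post}}
\newcommand{\SCCs}{\mathit{SCCs}}
\newcommand{\Reach}{\textup{Reach}}
\newcommand{\Safe}{\textup{Safe}}
\newcommand{\Buchi}{\textup{B\"uchi}}
\newcommand{\coBuchi}{\textup{coB\"uchi}}
\newcommand{\head}[1]{\smallskip\noindent\emph{#1}}

\title{Symbolic Lower Bounds by Flipping One Edge:\\
\Large Short Proofs for Components, Verification Objectives, and Diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{symbolic algorithm} learns about its input graph by asking for the predecessors or successors of vertex sets. Chatterjee, Dvo\v{r}\'ak, Henzinger, and Loitzenbauer proved that linearly many such operations are necessary for strongly connected components, safety, liveness, co-liveness, and $(3/2-\varepsilon)$-approximate diameter, even with randomization and on graphs of constant diameter. Their proofs rest on the randomized communication complexity of Set Disjointness. We prove all of their lower bounds from first principles. In each case we exhibit a graph in which many single-edge changes alter the answer, while any one operation notices only a few of them. A union bound completes the proof.

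The argument yields explicit constants and bounds the expected number of operations on a fixed input. It also extends the diameter bound to every approximation factor below~$2$.
\end{abstract}

\section{Introduction}
The verification of a reactive system comes down to questions about its transition graph. This graph is usually too large to write out, so verification tools work with compact descriptions of sets of states. The symbolic model of computation abstracts from these descriptions and counts how often the transition relation is applied. In this paper we give short, self-contained proofs of the basic lower bounds in this model.

\head{Symbolic algorithms.}
The edges of the input graph are hidden behind two \emph{one-step operations}, $\pre$ and $\post$, which map a vertex set to the set of its predecessors and of its successors. Querying every singleton reveals a graph on $n$ vertices with $n$ operations, so a linear lower bound is the most one can hope for.

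\head{Objectives.}
An instance consists of a directed graph, a start vertex $s$, and a vertex set $T$. The task is to decide whether some infinite path from $s$ visits $T$ (\emph{reachability}, $\Reach(T)$), never leaves $T$ (\emph{safety}, $\Safe(T)$), visits $T$ infinitely often (\emph{liveness}, $\Buchi(T)$), or stays in $T$ from some point on (\emph{co-liveness}, $\coBuchi(T)$).

We also consider computing the set $\SCCs(G)$ of strongly connected components (SCCs) and approximating the diameter $D$, defined as the largest finite distance. We write $D_C$ for the diameter of an SCC $C$, and $\sum_C$ for a sum over all SCCs.

\head{Previous results.}
Gentilini, Piazza, and Policriti~\cite{GPP08} compute the SCCs with $O(n)$ operations, and Larsen et al.~\cite{LSS23} do so while storing only logarithmically many sets. The lower bounds are due to Chatterjee, Dvo\v{r}\'ak, Henzinger, and Loitzenbauer~\cite{CDHL18} and form the main results of their paper. They give four reductions in which two players simulate a symbolic algorithm in order to solve Set Disjointness. They then invoke the linear lower bound for the randomized communication complexity of that problem~\cite{KS92,Raz92}, which carries most of the difficulty. We are not aware of an earlier proof that avoids this theorem.

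\head{Our contributions.}
We prove every lower bound of~\cite{CDHL18}, for deterministic and for bounded-error algorithms, without using any external result. Table~\ref{tab:results} gives the correspondence. The upper bounds of that paper are not our subject.
\begin{enumerate}
\item All bounds for SCCs and for the four objectives follow from flipping one edge between consecutive vertices in a linearly ordered graph.
\item The bound for distinguishing diameter $2$ from $3$ follows from deleting one edge of a complete bipartite graph.
\item Deleting one edge of a complete graph gives a linear bound for every approximation factor $c<2$. This gives a negative answer to the question in \cite[Section~5.2]{CDHL18} of whether $o(n)$ operations suffice for some $c\in[3/2,2)$.
\end{enumerate}

\begin{table}[t]
\caption{Lower bounds on the number of one-step operations.}\label{tab:results}
\medskip\centering\small
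\begin{tabular}{llll}
\toprule
Problem & Lower bound & In \cite{CDHL18} & Here\\
\midrule
SCCs & $\Omega(n)$ for constant $D$; \ $\Omega(|\SCCs(G)|\cdot D)$ & Thm.~3.2 & Thm.~\ref{thm:scc}\\
SCCs & $\Omega(\sum_C(D_C+1))$ & Thm.~3.7 & Thm.~\ref{thm:scc}\\
Reach, B\"uchi, coB\"uchi & $\Omega(D)$ for $|T|=1$ & 3.8, 3.10(2), 3.12 & Thm.~\ref{thm:reach}\\
B\"uchi, Safe, coB\"uchi & $\Omega(n)$ and $\Omega(|T|)$ for constant $D$ & 3.10(1,3), 3.11(1,2) & Thm.~\ref{thm:cycle}\\
Safe, coB\"uchi & $\Omega(n)$ for constant $\sum_C(D_C+1)$ & Thm.~3.11(3) & Thm.~\ref{thm:cycle}\\
B\"uchi & $\Omega(|T|+D)$; \ $\Omega(\sum_C(D_C+1))$ & Thm.~3.10(4,5) & Cor.~\ref{cor:sums}\\
Diameter, $c<3/2$ & $\Omega(n)$, undirected and connected & Thm.~3.15 & Thm.~\ref{thm:diam}\\
Diameter, $c<2$ & $\Omega(n)$, undirected and connected & open & Thm.~\ref{thm:diam}\\
\bottomrule
\end{tabular}
\end{table}

\head{Key technical contribution.}
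A communication lower bound has to defeat arbitrary protocols, whereas we only have to defeat algorithms that ask for neighborhoods. For these it is enough to compare the run on one graph with the runs on graphs that differ from it in one edge. This is the classical sensitivity argument for randomized decision trees (see Nisan~\cite{Nis91}), applied to queries that may notice several changes at once.

The ordered graphs that we use, and the observation that an operation depends on at most two of their back edges, come from \cite[Reductions~3.1 and~3.6, Lemma~3.4]{CDHL18}. Our point is that this observation already implies the lower bounds, with no second player. For the diameter we replace their reduction by a count that is valid in every graph: an operation notices the deletion of at most $n$ edges. We combine it with the well-known fact that deleting any edge of a balanced complete bipartite graph raises the diameter (see, e.g.,~\cite{LM16}).

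\section{Preliminaries}
\noindent\textbf{Symbolic Computation.}
The algorithm knows the vertex set $V$ of the input graph $G=(V,E)$, as well as $s$ and $T$ where applicable. It has access to $E$ only through the operations
\[
\pre(S)=\{u : (u,v)\in E \text{ for some } v\in S\},\qquad
\post(S)=\{v : (u,v)\in E \text{ for some } u\in S\},
\]
for adaptively chosen sets $S\subseteq V$. In an undirected graph the two coincide. Set operations, memory, and all other computation are free.

Algorithms may be randomized and may err with probability at most $1/3$ on each input, where not halting counts as an error. Any other error bound $\delta<1/2$ only multiplies our bounds by $3(1-2\delta)$. An instance \emph{needs $q$ operations} if every algorithm for the problem performs at least $q$ one-step operations on it in expectation. This implies the same bound in the worst case.

\smallskip\noindent\textbf{Sensitivity Lower Bound.}
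Let $e$ be a pair of vertices, ordered if $G$ is directed. \emph{Flipping} $e$ means deleting it if it is an edge and inserting it otherwise. We denote the resulting graph by $G\oplus e$. An operation $\pre(S)$ or $\post(S)$ \emph{detects} $e$ if its results on $G$ and on $G\oplus e$ differ.

\begin{lemma}\label{lem:flip}
Fix an instance with graph $G$, a set $F$ of vertex pairs, and $r\ge1$. Suppose that
\begin{enumerate}
\item[\textup{(a)}] for each $e\in F$, no output is correct for both $G$ and $G\oplus e$, the rest of the input being unchanged;
\item[\textup{(b)}] each one-step operation detects at most $r$ pairs of $F$.
\end{enumerate}
Then the instance needs $|F|/(3r)$ operations.
\end{lemma}

\begin{proof}
Fix the random bits and run the algorithm on $G$. Let $Q$ be the number of one-step operations in this run, and let $X\subseteq F$ consist of the pairs that at least one of them detects. By~(b) we have $|X|\le rQ$.

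If $e\in F\setminus X$, then by induction on the steps the run on $G\oplus e$ with the same random bits is identical to the run on $G$. By~(a) one of these two runs errs. Hence, over the random bits, $\Pr[e\notin X]\le 1/3+1/3$ for each $e\in F$. Summing over $F$ gives $r\,\mathbb{E}[Q]\ge\mathbb{E}[|X|]\ge|F|/3$.
\end{proof}

The proof uses correctness only on $G$ and on the graphs $G\oplus e$ with $e\in F$. The bound therefore holds under any promise on the input that all of these graphs satisfy.

\section{Lower Bounds}
It remains to choose $G$ and $F$ for each problem. The routine verifications are collected in Section~\ref{sec:proofs}.

\subsection{Lower Bounds for Strongly Connected Components}\label{sec:scc}
One family of graphs serves for all problems on directed graphs.

\begin{construction}\label{con:order}
Let $n\ge2$ and $V=\{1,\dots,n\}$. Call the pairs $(i,j)$ with $i<j$ \emph{forward edges}, and the pairs $b_i=(i+1,i)$ with $1\le i<n$ \emph{back edges}. For $B\subseteq\{1,\dots,n-1\}$, the graph $G_B$ has \textup{(1)}~all forward edges, \textup{(2)}~the back edges $b_i$ with $i\in B$, and \textup{(3)}~the loop $(n,n)$.
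\end{construction}

The loop only ensures that every vertex has a successor.

\begin{theorem}\label{thm:scc}
For every $B$, computing the SCCs of $G_B$ needs $(n-1)/6$ operations. In particular, SCC computation has the following lower bounds:
\begin{enumerate}
\item[\textup{(1)}] $\Omega(n)$, even on graphs of diameter $1$, and even on graphs with at most two SCCs;
\item[\textup{(2)}] $\Omega(|\SCCs(G)|\cdot D)$, for every prescribed number of SCCs and diameter $D\ge1$;
\item[\textup{(3)}] $\Omega(|\SCCs(G)|+\sum_C D_C)$, for every prescribed list of SCC diameters.
\end{enumerate}
\end{theorem}

The next two lemmas supply conditions (a) and (b) of Lemma~\ref{lem:flip}.

\begin{lemma}\label{lem:intervals}
Cut the sequence $1,\dots,n$ after each $i\in\{1,\dots,n-1\}\setminus B$. The resulting $n-|B|$ intervals are the SCCs of $G_B$. Each of them satisfies $D_C=|C|-1$, and $D=\max\{1,\max_C D_C\}$.
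\end{lemma}

\begin{lemma}\label{lem:two}
In any graph on $\{1,\dots,n\}$ that contains all forward edges, each one-step operation detects at most two of the pairs $b_1,\dots,b_{n-1}$.
\end{lemma}

\begin{proof}
Operations on the empty set detect nothing, so let $S$ have minimum $m$ and maximum $M$.

If $\post(S)$ detects $b_i$, then $i+1\in S$ and the flip changes whether $i\in\post(S)$. The former gives $i\ge m-1$. The latter gives $i\le m$, because every $i>m$ has the forward edge $(m,i)$ from $S$. Thus $i\in\{m-1,m\}$.

If $\pre(S)$ detects $b_i$, then $i\in S$ and the flip changes whether $i+1\in\pre(S)$. The former gives $i\le M$. The latter gives $i+1\ge M$, because every smaller vertex has a forward edge to $M$. Thus $i\in\{M-1,M\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scc}]
By Lemma~\ref{lem:intervals}, flipping any back edge changes the number of SCCs. So Lemma~\ref{lem:flip} applies with $F=\{b_1,\dots,b_{n-1}\}$ and $r=2$, and gives the bound $(n-1)/6$.

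For~(1), the graph $G_\emptyset$ and its flips have diameter $1$, while $G_{\{1,\dots,n-1\}}$ and its flips have at most two SCCs. For~(2), choose $B$ so that there are $k$ intervals of $D+1$ vertices each. Then $n-1=k(D+1)-1\ge kD$. For~(3), choose intervals of sizes $D_C+1$. Then $n=|\SCCs(G_B)|+\sum_C D_C$.
\end{proof}

\subsection{Lower Bounds for Reachability, Liveness, Safety, and Co-Liveness}\label{sec:obj}
We now use the two extreme choices of $B$.

\head{Lower Bounds in Terms of the Diameter.}
When all back edges are present, a path from $n$ to $1$ has to use every one of them.

\begin{theorem}\label{thm:reach}
For every $D\ge1$ there is an instance with $|T|=1$ and a strongly connected graph of diameter $D$ on which each of $\Reach(T)$, $\Buchi(T)$, and $\coBuchi(T)$ needs $D/6$ operations.
\end{theorem}

\head{Lower Bounds for Constant Diameter.}
When no back edge is present, inserting any one of them creates a new cycle.

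\begin{theorem}\label{thm:cycle}
For every $n\ge3$ there is an instance with $n$ vertices, $n$ SCCs, and $|T|=n-1$ on which each of $\Buchi(T)$, $\Safe(T)$, and $\coBuchi(T)$ needs $(n-2)/6$ operations, even under the promise $D=1$.

For $\Safe(T)$ and $\coBuchi(T)$, the bound $(n-2)/6$ also holds under the promise that the graph is strongly connected with $D\le2$, so that $\sum_C(D_C+1)\le3$.
\end{theorem}

\head{Combined Parameters.}
Taking the harder of the two instances gives the remaining bounds.

\begin{corollary}\label{cor:sums}
In the worst case, $\Buchi(T)$ and $\coBuchi(T)$ need $\Omega(|T|+D)$ operations, and $\Buchi(T)$ needs $\Omega(|\SCCs(G)|+\sum_C D_C)$ operations.
\end{corollary}

\subsection{Lower Bounds for Approximate Diameter}\label{sec:diam}
\head{The Problem.}
As in~\cite{CDHL18}, a \emph{$c$-approximation} of the diameter is a number $\widetilde D$ with $D/c\le\widetilde D\le D$. For $c<3/2$ the test $\widetilde D>2$ separates $D=3$ from $D=2$. For $c<2$ the test $\widetilde D>1$ separates $D=2$ from $D=1$. All graphs in this subsection are simple and undirected.

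\head{Outline.}
We take a graph with $\Omega(n^2)$ edges in which every edge deletion raises the diameter, and show that one operation detects at most $n$ deletions.

\begin{lemma}\label{lem:critical}
Let $n\ge4$. The complete bipartite graph $K_{\lfloor n/2\rfloor,\lceil n/2\rceil}$ has diameter $2$, and deleting any edge leaves a connected graph of diameter $3$. The complete graph $K_n$ has diameter $1$, and deleting any edge leaves a connected graph of diameter $2$.
\end{lemma}

\begin{lemma}\label{lem:unique}
In an undirected graph $G=(V,E)$ with $n$ vertices, each one-step operation detects at most $n$ elements of $E$.
\end{lemma}

\begin{proof}
Deleting an edge $e$ can only shrink $\pre(S)=\post(S)$. If it removes the vertex $v$ from this set, then $e$ is the only edge joining $v$ to a vertex of $S$. So each of the $n$ vertices accounts for at most one detected edge.
\end{proof}

The two graphs of Lemma~\ref{lem:critical} have $\lfloor n^2/4\rfloor\ge n(n-1)/4$ and $n(n-1)/2$ edges, respectively. Applying Lemma~\ref{lem:flip} to each of them with $F=E$ and $r=n$ proves the following.

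\begin{theorem}\label{thm:diam}
On connected undirected graphs with $n\ge4$ vertices, distinguishing diameter $2$ from $3$ needs $(n-1)/12$ operations, and distinguishing diameter $1$ from $2$ needs $(n-1)/6$ operations. Hence for every $c<2$ a $c$-approximation of the diameter needs $\Omega(n)$ operations, even on graphs of constant diameter.
\end{theorem}

\section{Discussion}
\subsection{SCCs and Verification Objectives}
Our bounds concern individual inputs: every bounded-error algorithm for SCCs is slow on each of the $2^{n-1}$ graphs $G_B$, even one that was designed with this graph in mind. The argument is specific to operations that detect few flips. It would not apply to matrix-vector products over the reals~\cite{SWYZ19}, where multiplying the adjacency matrix by the all-ones vector detects every flip.

\subsection{Approximate Diameter}
In a connected undirected graph, one breadth-first search gives a $2$-approximation with $O(D)$ operations. The threshold $2$ in Theorem~\ref{thm:diam} is therefore sharp. For $c\ge3/2$, however, our bound comes from the gap between diameters $1$ and $2$. It says nothing about algorithms that are allowed an additional additive error, or that are promised a large diameter.

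\section{Detailed Proofs}\label{sec:proofs}
\subsection{Proofs of Section~\ref{sec:scc}}
\begin{proof}[Proof of Lemma~\ref{lem:intervals}]
Let $u<v$. The distance from $u$ to $v$ is $1$. An edge that leads to a smaller vertex is a back edge and descends by exactly one. So $v$ reaches $u$ if and only if all of $b_u,\dots,b_{v-1}$ are present, that is, if and only if $u$ and $v$ lie in the same interval. In that case the distance from $v$ to $u$ is $v-u$. All claims follow.
\end{proof}

\subsection{Proofs of Section~\ref{sec:obj}}
Every graph below contains all forward edges, and every set $F$ consists of back edges. By Lemma~\ref{lem:two}, the bound $|F|/6$ follows as soon as each flip in $F$ changes the answer.

\begin{proof}[Proof of Theorem~\ref{thm:reach}]
Let $n=D+1$ and take $G_{\{1,\dots,n-1\}}$ with an additional loop $(1,1)$. By Lemma~\ref{lem:intervals} this graph is strongly connected with diameter $D$. Let $s=n$, $T=\{1\}$, and $F=\{b_1,\dots,b_{n-1}\}$.

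The path $n,n-1,\dots,2,1,1,\dots$ satisfies all three objectives. After deleting $b_i$, no edge leads from $\{i+1,\dots,n\}$ to $\{1,\dots,i\}$. Then $s$ cannot reach $T$, and all three objectives fail.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
Take $G_\emptyset$ with $s=1$, $T=\{1,\dots,n-1\}$, and $F=\{b_1,\dots,b_{n-2}\}$. By Lemma~\ref{lem:intervals} this graph has $n$ SCCs, and it and its flips have diameter $1$.

Every infinite path in $G_\emptyset$ ends in the loop at $n\notin T$, so all three objectives fail. After inserting $b_i\in F$, a path can move from $1$ to $i$ in at most one step and then alternate between $i$ and $i+1$ forever. This path stays in $T$ and satisfies all three objectives.

For the second claim, add the edges $(n,j)$ for all $j<n$. (A hub outside $T$ is used for the same purpose in~\cite{CDHL18}.) In this graph and in its flips, any vertex reaches any other through $n$ in at most two steps. The subgraph induced by $T$ is still acyclic, so safety and co-liveness fail. After inserting $b_i\in F$, the path above satisfies both.
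\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sums}]
Let $t\ge2$ and $d\ge1$. The instance of Theorem~\ref{thm:reach} with $D=d$ and the first instance of Theorem~\ref{thm:cycle} with $n=t+1$ both satisfy $|T|\le t$ and $D\le d$. For either objective, one of them needs $\max\{d,t-1\}/6\ge(t+d-1)/12$ operations.

Now let $k\ge3$ and $d\ge1$. The instance of Theorem~\ref{thm:reach} with $D=d$ and the first instance of Theorem~\ref{thm:cycle} with $n=k$ both satisfy $|\SCCs(G)|\le k$ and $\sum_C D_C\le d$. One of them needs $\max\{d,k-2\}/6\ge(k+d-2)/12$ operations.
\end{proof}

\subsection{Proofs of Section~\ref{sec:diam}}
\begin{proof}[Proof of Lemma~\ref{lem:critical}]
Both sides of the complete bipartite graph have at least two vertices, so its diameter is $2$. Delete an edge $\{u,v\}$, and pick $u'\ne u$ on the side of $u$ and $v'\ne v$ on the side of $v$. Two vertices on the same side still have the common neighbor $u'$ or $v'$. Vertices on opposite sides are still adjacent, except for $u$ and $v$. The distance between these two is odd and not $1$, and the path $u,v',u',v$ shows that it is $3$.

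In $K_n$ all pairs are adjacent. After deleting $\{u,v\}$, only $u$ and $v$ are non-adjacent, and any third vertex is a common neighbor.
\end{proof}

\begin{thebibliography}{SWYZ19}
\bibitem[CDHL18]{CDHL18} K.~Chatterjee, W.~Dvo\v{r}\'ak, M.~Henzinger, and V.~Loitzenbauer. Lower bounds for symbolic computation on graphs: Strongly connected components, liveness, safety, and diameter. In \emph{SODA}, pages 2341--2356, 2018. Statement numbers refer to arXiv:1711.09148.

\bibitem[GPP08]{GPP08} R.~Gentilini, C.~Piazza, and A.~Policriti. Symbolic graphs: Linear solutions to connectivity related problems. \emph{Algorithmica}, 50(1):120--158, 2008.

\bibitem[KS92]{KS92} B.~Kalyanasundaram and G.~Schnitger. The probabilistic communication complexity of set intersection. \emph{SIAM J. Discrete Math.}, 5(4):545--557, 1992.

\bibitem[LM16]{LM16} P.-S.~Loh and J.~Ma. Diameter critical graphs. \emph{J. Combin. Theory Ser. B}, 117:34--58, 2016. arXiv:1406.6736.

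\bibitem[LSS+23]{LSS23} C.~A. Larsen, S.~M. Schmidt, J.~Steensgaard, A.~B. Jakobsen, J.~van~de~Pol, and A.~Pavlogiannis. A truly symbolic linear-time algorithm for SCC decomposition. In \emph{TACAS}, 2023.

\bibitem[Nis91]{Nis91} N.~Nisan. CREW PRAMs and decision trees. \emph{SIAM J. Comput.}, 20(6):999--1007, 1991.

\bibitem[Raz92]{Raz92} A.~A. Razborov. On the distributional complexity of disjointness. \emph{Theoret. Comput. Sci.}, 106(2):385--390, 1992.

\bibitem[SWYZ19]{SWYZ19} X.~Sun, D.~P. Woodruff, G.~Yang, and J.~Zhang. Querying a matrix through matrix-vector products. In \emph{ICALP}, 2019. arXiv:1906.05736.
\end{thebibliography}

\end{document}
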